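# Page curve of random permutation-symmetric states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement between two blocks of $N$ qudits in a uniformly random permutation-symmetric pure state. The average purity of this ensemble is known, whereas its limiting entanglement spectrum and the constant term of its average von Neumann entropy have been accessible only numerically. We determine both, for every local dimension and every ratio of block sizes. The limiting spectrum has moments given by counts of spanning trees. It is supported on the whole half-line and has an exponential tail, which confirms a prediction of Seshadri, Madhok and Lakshminarayan. The Page curve is obtained as an explicit convergent series. We also prove a central limit theorem for the entropy and find the largest Schmidt coefficient. For a growing block that contains a vanishing fraction of the qubits, the rescaled spectrum converges to Wegner's density of states of the lowest Landau level.

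## 1. Introduction and the main results

Random pure states are the usual benchmark for the entanglement produced by chaotic quantum dynamics. For an unconstrained state on $\mathbb C^m\otimes\mathbb C^n$ with $m\le n$, this benchmark is well understood. The entanglement spectrum follows the Marchenko–Pastur law, and the average entropy is asymptotically $\ln m-m/(2n)$, known as the Page curve [1, 2]. The variance and the third cumulant are known exactly [3, 4, 5]. These results rest on an explicit joint density of the eigenvalues.

Collective spins, the kicked top and bosons in a few modes explore only the permutation-symmetric subspace [6, 8]. The benchmark for such systems is a random state of that subspace, for which no comparable eigenvalue density is available. The purpose of this paper is to find its Page curve.

The model is as follows. Fix a local dimension $d\ge2$ and put $r=d-1$, so that $r=1$ for qubits. The symmetric subspace $\mathcal H_n\subset(\mathbb C^d)^{\otimes n}$ has dimension
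$$D_n=\binom{n+r}{r}.$$
Divide $N$ qudits into blocks $A$ and $B$ of sizes $1\le a\le b$, and write $D=D_N$. Let $|\psi\rangle$ be uniform on the unit sphere of $\mathcal H_N\subset\mathcal H_a\otimes\mathcal H_b$. The reduced density matrix on $\mathcal H_a$ and its entropy are
$$\rho=\operatorname{tr}_B|\psi\rangle\langle\psi|,\qquad S=-\sum_{i=1}^{D_a}\lambda_i\ln\lambda_i,$$
where $\lambda_1\ge\dots\ge\lambda_{D_a}$ are the eigenvalues of $\rho$. We mainly consider the regime
$$N\to\infty,\qquad a/N\to p\in(0,1/2], \tag{1}$$
and we set $q=1-p$ and $c=(p/q)^r=\lim D_a/D_b$.

We first recall what is known. Stockton, Geremia, Doherty and Mabuchi [6] studied block entanglement of symmetric states and constructed states with nearly maximal entropy. Nakata and Murao [7] studied the generic entropy of symmetric states and its concentration. The closest work is that of Seshadri, Madhok and Lakshminarayan [8], who computed the average purity for qubits. Their simulations of the equal split indicated a limiting spectral law that differs from the Marchenko–Pastur law and has an exponential tail. They also proposed the fit
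$$\mathbb E[S]\approx\ln(a+1)-\alpha\ln 2\,\frac{a+1}{b+1},\qquad\alpha\approx\frac23. \tag{2}$$
For qubits, the coefficient matrix of $|\psi\rangle$ is a Hankel matrix with hypergeometric weights. Because of the weights, the limit theorem for random Hankel matrices [9] does not apply. Unfoldings of random symmetric tensors also arise in signal recovery [10]. To our knowledge, neither the limiting law nor the limit of $\ln D_a-\mathbb E[S]$ has been shown to exist in the regime (1).

Our results are expressed through the following polynomials. For permutations $\alpha,\beta\in\mathfrak S_k$, consider the $k\times k$ matrix with entries
$$\delta_{ij}-p\,\delta_{\alpha(i),j}-q\,\delta_{\beta(i),j}.$$
Let $\tau_p(\alpha,\beta)$ be its determinant after the first row and column are deleted. The matrix-tree theorem [14, Section 5.6] gives this number a probabilistic meaning. Let each $i\ne1$ independently draw an arrow to $\alpha(i)$ with probability $p$, or to $\beta(i)$ with probability $q$. Then $\tau_p(\alpha,\beta)$ is the probability that the arrows lead from every vertex to $1$. It lies in $(0,1]$ whenever $\alpha$ and $\beta$ generate a transitive group. With $\eta_k$ denoting the cycle $(1\,2\cdots k)$, define
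$$M_k(p)=\sum_{\sigma\in\mathfrak S_k}\tau_p(\eta_k\sigma,\sigma)^{-r},\qquad k\ge1. \tag{3}$$

**Theorem 1 (spectrum).** *In the regime (1), the empirical distribution of the eigenvalues of $D_a\rho$ converges weakly in probability to the unique probability measure $\mu_p$ with moments*
$$\int x^k\,d\mu_p(x)=p^{r(k-1)}M_k(p),\qquad k\ge1.$$
*The support of $\mu_p$ is $[0,\infty)$, and*
$$\lim_{x\to\infty}\frac1x\ln\mu_p\big((x,\infty)\big)=-p^{-r}. \tag{4}$$
*Moreover, $D\lambda_1/\ln D\to1$ in probability.*

The first three moments of $\mu_p$ are
$$1,\qquad1+c,\qquad1+3c+c^2+\Big(\frac{p^2}{1-pq}\Big)^r.$$
The first two agree with those of the Marchenko–Pastur law of ratio $c$, so the purity does not distinguish the two laws. For an equal split of qubits, the tail is $e^{-(2+o(1))x}$.

**Theorem 2 (Page curve).** *If $N\to\infty$ and $a/N\to p\in[0,1/2]$, then*
$$\mathbb E[S]=\ln D_a-\Delta(p)+o(1).$$
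*Here $\Delta(0)=0$. For $p>0$, the constant $\Delta(p)=\int x\ln x\,d\mu_p(x)$ equals*
$$\Delta(p)=r\ln p+2-\gamma+\sum_{j=2}^\infty\frac1{j(j-1)}\sum_{k=1}^j\binom jk\frac{(-1)^k}{k!}M_k(p), \tag{5}$$
*where $\gamma$ is Euler's constant and the inner sums are bounded in $j$. As $p\to0$,*
$$\Delta(p)=\frac c2-\frac{2-2^{-r}}{12}\,c^2+o(c^2). \tag{6}$$

Page's formula in dimensions $D_a$ and $D_b$ would give $\Delta=c/2$. By (6), this is correct to first order only, and no constant $\alpha$ makes the fit (2) asymptotically exact for all cuts.

**Theorem 3 (fluctuations).** *In the regime (1), there is a constant $v(p)\in(0,\infty)$ such that*
$$D\operatorname{Var}(S)\to v(p),\qquad\sqrt D\,\big(S-\mathbb E[S]\big)\Rightarrow\mathcal N\big(0,v(p)\big).$$

For qubits, the entropy therefore fluctuates on the scale $N^{-1/2}$. For an unconstrained state with the same subsystem dimensions, the scale is $N^{-1}$ [3, 4].

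When the block is small, the spectrum of $D_a\rho$ concentrates at $1$. After rescaling it has a limit, which for qubits is available in closed form.

**Theorem 4 (small blocks).** *If $a\to\infty$ and $a/N\to0$, the empirical eigenvalue distribution of $\sqrt{D/D_a}\,(D_a\rho-1)$ converges weakly in probability to a law $\mu_0$ that depends only on $d$. Its moments are given in (19). For qubits, its density is*
$$\frac{2}{\pi^{3/2}}\,\frac{e^{x^2}}{1+\operatorname{erfi}^2x},\qquad\operatorname{erfi}x=\frac2{\sqrt\pi}\int_0^xe^{t^2}dt. \tag{7}$$

The function (7) is the density of states that Wegner [11] found for an electron in the lowest Landau level of a white-noise potential.

The proofs occupy Section 2. In Section 2.1 we pass to a Gaussian ensemble and express its cumulants as integrals over product states. These integrals are calculated in Section 2.2. Section 2.3 gives an exponential moment bound with the sharp exponent, which allows us to go from polynomials to the entropy. The four theorems are deduced in Sections 2.4–2.7. The appendices contain the Laguerre identities that we need and the summation that leads to (7).

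## 2. Derivation of the main results

### 2.1. Cumulant relation

Let $G$ be a standard complex Gaussian vector in $\mathcal H_N$, and set
$$W=\operatorname{tr}_B|G\rangle\langle G|,\qquad R=\operatorname{tr}W,\qquad T=\operatorname{tr}W\ln W.$$
We may take $\psi=G/\sqrt R$. Then $R$ has the gamma distribution with shape $D$, it is independent of $\psi$, and
$$\rho=W/R,\qquad RS=R\ln R-T. \tag{8}$$
This conversion from $S$ to $T$ was used by Page [1] for the mean and by Wei [4, 5] for higher cumulants. In those works $W$ is a Wishart matrix. Here it is not, and we compute its cumulants by a different method.

For a unit vector $z\in\mathbb C^d$, write $z^n=z^{\otimes n}$, and let $dz$ be the uniform probability measure on the unit sphere. Since $U(d)$ acts irreducibly on $\mathcal H_n$, the projection onto $\mathcal H_n$ is
$$\Pi_n=D_n\int|z^n\rangle\langle z^n|\,dz,\qquad\text{and so}\qquad\int|\langle z'|z\rangle|^{2n}dz=\frac1{D_n}. \tag{9}$$
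Wick's formula and (9) give
$$\mathbb E\big[(|G\rangle\langle G|)^{\otimes k}\big]=\sum_{\sigma\in\mathfrak S_k}D^k\int\bigotimes_{i=1}^k|z_i^N\rangle\langle z_{\sigma^{-1}(i)}^N|\;dz_1\cdots dz_k.$$
We also have $\operatorname{tr}_B|z^N\rangle\langle z'^N|=\langle z'|z\rangle^b\,|z^a\rangle\langle z'^a|$. Hence, if $\eta\in\mathfrak S_k$ has cycle lengths $k_1,\dots,k_s$,
$$\mathbb E\prod_{j=1}^s\operatorname{tr}W^{k_j}=\sum_{\sigma\in\mathfrak S_k}I(\eta\sigma,\sigma),$$
where
$$I(\alpha,\beta)=D^k\int\prod_{i=1}^k\langle z_i|z_{\alpha(i)}\rangle^a\langle z_i|z_{\beta(i)}\rangle^b\;dz_1\cdots dz_k. \tag{10}$$
The integral factorizes over the orbits of the group generated by $\alpha$ and $\beta$. The moment–cumulant formula therefore gives the joint cumulants
$$\operatorname{cum}\big(\operatorname{tr}W^{k_1},\dots,\operatorname{tr}W^{k_s}\big)=\sum_{\sigma:\ \langle\eta,\sigma\rangle\text{ transitive}}I(\eta\sigma,\sigma). \tag{11}$$

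A fixed point of $\sigma$ replaces the corresponding factor $W$ by $\mathbb E[W]=(D/D_a)\mathbb 1$. By inclusion–exclusion, (11) remains true with $W-\mathbb E[W]$ in place of $W$, provided that the sum is restricted to permutations without fixed points.

The case $k=2$ follows at once from (9):
$$\mathbb E\operatorname{tr}W^2=D^2\Big(\frac1{D_a}+\frac1{D_b}\Big). \tag{12}$$
After division by $\mathbb E[R^2]=D(D+1)$, this is the average purity, obtained for qubits in [8].

### 2.2. Calculation of the integrals $I(\alpha,\beta)$

In this subsection $p=a/N$ exactly, and all constants depend only on $k$ and $r$. We write $\#\beta$ for the number of cycles of $\beta$.

**Lemma 1.** *Let $\alpha,\beta\in\mathfrak S_k$ generate a transitive group. Uniformly in $b\ge a$,*
$$\tau_p(\alpha,\beta)\asymp p^{\#\beta-1},\qquad I(\alpha,\beta)=D\,\tau_p(\alpha,\beta)^{-r}\big(1+O(1/a)\big). \tag{13}$$

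*Proof.* Write $\tau=\tau_p(\alpha,\beta)$. If all arrows lead to $1$, then every cycle of $\beta$ that does not contain $1$ emits an $\alpha$-arrow. Thus $\tau\le Cp^{\#\beta-1}$.

Conversely, contract the cycles of $\beta$. By transitivity the resulting directed graph is strongly connected, so it has a spanning tree directed towards the cycle of $1$. Use the $\alpha$-arrows of this tree, and use $\beta$-arrows at all remaining vertices other than $1$. This gives a spanning tree $\mathcal T$ with $\#\beta-1$ arrows of type $\alpha$ and $k-\#\beta$ of type $\beta$. Since $q\ge1/2$, the first assertion follows.

For the second assertion, denote the integrand of (10) by $J$. It does not depend on the phases of the $z_i$ and is invariant under a common unitary rotation. We may therefore write
$$z_i=\frac{(1,y_i)}{\sqrt{1+|y_i|^2}},\qquad y_1=0,\qquad dz_i=\frac{r!}{\pi^r}\frac{dy_i}{(1+|y_i|^2)^{r+1}}\quad(i\ge2),$$
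with $y_i\in\mathbb C^r$. Let $\delta>0$ be a small constant.

*The region $\max_i|y_i|\ge\delta$.* By connectivity and the triangle inequality in projective space, some overlap in $J$ has modulus at most $1-\delta'$, where $\delta'>0$ depends only on $\delta$ and $k$. Hence $|J|\le(1-\delta')^{a/2}|J|^{1/2}$. In $|J|^{1/2}$, keep only the factors belonging to $\mathcal T$ and integrate out one leaf at a time. By (9),
$$\int|J|^{1/2}\le C\big(a^{\#\beta-1}b^{k-\#\beta}\big)^{-r}\le C'\big(N^{k-1}\tau\big)^{-r}.$$
This region thus contributes $O(a^{-1})(N^{k-1}\tau)^{-r}$ to $\int J$.

*The region $\max_i|y_i|<\delta$.* Put
$$Q=\sum_i\Big(a\langle y_i|y_i-y_{\alpha(i)}\rangle+b\langle y_i|y_i-y_{\beta(i)}\rangle\Big),$$
$$\mathcal E=\operatorname{Re}Q=\frac12\sum_i\Big(a|y_i-y_{\alpha(i)}|^2+b|y_i-y_{\beta(i)}|^2\Big).$$
For all $y$ with $y_1=0$, we have
$$|y|^2\le C\mathcal E/a,\qquad|Q|\le C\mathcal E. \tag{14}$$
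The first bound follows from connectivity. For the second, the contribution of one cycle of $\alpha$ or $\beta$ to $Q$ is unchanged when the same vector is subtracted from all its $y_i$. It is therefore bounded in terms of the squared differences along that cycle.

With $\ell(t)=\ln(1+t)-t$, we have $J=\exp(-Q+a\Phi_\alpha+b\Phi_\beta)$, where
$$\Phi_\beta(y)=\sum_i\Big[\ell\big(\langle y_i|y_{\beta(i)}\rangle\big)-\ell\big(|y_i|^2\big)\Big]$$
and $\Phi_\alpha$ is defined in the same way. Regard $\Phi_\beta$ as a function of all $k$ variables. It vanishes at points that are constant on the cycles of $\beta$. Its first derivatives also vanish there, because the first-order terms telescope along each cycle. Its second derivatives are $O(|y|^2)$. Taylor expansion about the vector of cycle averages gives
$$|\Phi_\beta(y)|\le C|y|^2\sum_i|y_i-y_{\beta(i)}|^2.$$
The same holds for $\alpha$, so $|a\Phi_\alpha+b\Phi_\beta|\le C|y|^2\mathcal E$. This is at most $\mathcal E/2$ when $\delta$ is small, and at most $C\mathcal E^2/a$ by (14). Consequently,
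$$\Big|J\prod_i(1+|y_i|^2)^{-r-1}-e^{-Q}\Big|\le\frac Ca(\mathcal E+\mathcal E^2)e^{-\mathcal E/2}.$$
Outside the present region we have $\mathcal E\ge a\delta^2/C$, so $|e^{-Q}|$ obeys the same bound there. We may therefore replace the integral by $\int e^{-Q}dy$ over the whole space, with an error $O(a^{-1})\int e^{-\mathcal E}dy$.

In each of the $r$ coordinates, the matrix of $Q$ is $N$ times the matrix that defines $\tau$. Write it as $H_1+iH_2$ with $H_1,H_2$ Hermitian. By (14), $H_1>0$ and $\pm H_2\le CH_1$, so $|\det(H_1+iH_2)|\le C'\det H_1$. Thus
$$\int e^{-Q}dy=\pi^{r(k-1)}\big(N^{k-1}\tau\big)^{-r},\qquad\int e^{-\mathcal E}dy\le C\int e^{-Q}dy.$$
Since $r!D/N^r=1+O(1/N)$, the lemma follows. $\square$

### 2.3. Exponential moments

Lemma 1 concerns moments of fixed order. To control all orders at once, we represent $G$ exactly as an average of vectors that each involve a bounded number of Gaussian variables.

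Given a unit vector $z$, call a particle *excited* if it lies in $z^\perp$. A choice of orthonormal basis of $z^\perp$ gives the occupation basis $|\mathbf n\rangle$ of $\mathcal H_N$. Here $\mathbf n\in\mathbb Z_{\ge0}^r$, and $|\mathbf n|\le N$ is the number of excited particles. The coordinates $g_{\mathbf n}$ of $G$ in this basis are independent standard complex Gaussians. We denote the coordinate with $\mathbf n=0$ by
$$g_z=\langle z^N|G\rangle.$$
For $K\le N$, exactly $D_K$ basis vectors satisfy $|\mathbf n|\le K$. In the state $|\mathbf n\rangle$, the set of excited particles is a uniformly random subset of size $|\mathbf n|$.

**Lemma 2.** *In the regime (1), for each $0<t<1$ there is a constant $C$ such that $\mathbb E\operatorname{tr}e^{tW}\le CD$ for all large $N$.*

*Proof.* Fix a large integer $K$. Let $P_z$ project $\mathcal H_a$ onto the states with at most $pK$ excited particles. Let $P'_z$ project $\mathcal H_b$ onto those with at most $qK$. For large $N$, their ranks are $n_1=D_{\lfloor pK\rfloor}$ and $n_2=D_{\lfloor qK\rfloor}$. By irreducibility,
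$$\int P_z\,dz=\frac{n_1}{D_a}\mathbb 1,\qquad\int P'_z\,dz=\frac{n_2}{D_b}\mathbb 1.$$

The operator $\int P_z\otimes P_z'\,dz$ commutes with $U(d)$. For a unit vector $u$, the vector $u^N$ spans the subspace of $\mathcal H_a\otimes\mathcal H_b$ that is fixed by the phase rotations of $u^\perp$. It is therefore an eigenvector of this operator, with an eigenvalue $\kappa$ independent of $u$. Since the vectors $u^N$ span $\mathcal H_N$,
$$\kappa G=\int(P_z\otimes P_z')G\,dz,\qquad\kappa D=\operatorname{tr}\big[\Pi_N(P_z\otimes P_z')\big]. \tag{15}$$

Evaluate the trace in the occupation basis. In the state $|\mathbf n\rangle$, the number of excited particles in $A$ is hypergeometric, with mean $|\mathbf n|a/N$ and variance at most $|\mathbf n|/4$. If $|\mathbf n|\le(1-\varepsilon)K$ and $N$ is large, Chebyshev's inequality shows that the corresponding diagonal entry is $1-O_{p,\varepsilon}(1/K)$. Hence
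$$\liminf_{N\to\infty}\kappa D\ge(1-o(1))\frac{K^r}{r!}\qquad(K\to\infty).$$
We also have $\sqrt{n_1n_2}\sim(pq)^{r/2}K^r/r!$ and $\sqrt{D_aD_b}/D\to(pq)^{r/2}$. It follows that
$$\chi=\frac1\kappa\sqrt{\frac{n_1n_2}{D_aD_b}}\qquad\text{satisfies}\qquad\limsup_{K\to\infty}\limsup_{N\to\infty}\chi\le1.$$

Now take a Schmidt decomposition $G=\sum_{i=1}^{D_a}s_i\,u_i\otimes v_i$, and define
$$\phi_i(z)=\kappa^{-1}\|P_zu_i\|\,\|P_z'v_i\|,\qquad Y_z=\|(P_z\otimes P_z')G\|^2.$$
By (15), $s_i\le\int\phi_i(z)Y_z^{1/2}dz$. The Cauchy–Schwarz inequality gives
$$\int\phi_i(z)\,dz\le\chi,\qquad\sum_i\phi_i(z)\le\kappa^{-1}\sqrt{n_1n_2}\le\chi D.$$
By Hölder's inequality, for every $k\ge1$,
$$\operatorname{tr}W^k=\sum_is_i^{2k}\le\chi^{2k-1}\sum_i\int\phi_i(z)Y_z^k\,dz\le D\chi^{2k}\int Y_z^k\,dz.$$
Finally, $Y_z\le\sum_{|\mathbf n|\le K}|g_{\mathbf n}|^2$, which is a gamma variable of shape $D_K$. Choose $K$ so that $\limsup_Nt\chi^2<1$. Summing the exponential series gives
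$$\mathbb E\operatorname{tr}e^{tW}\le D\,(1-t\chi^2)^{-D_K}$$
for large $N$. $\square$

### 2.4. Evaluation of the spectrum

We now prove Theorem 1.

*Convergence.* By (11) and Lemma 1,
$$D^{-1}\mathbb E\operatorname{tr}W^k\to M_k(p),\qquad\operatorname{Var}(\operatorname{tr}W^k)=O(D).$$
Lemma 2 gives $M_k(p)\le C_t\,k!\,t^{-k}$ for every $0<t<1$. The method of moments thus yields a unique measure $\nu$ on $[0,\infty)$ with mass $p^r$ and moments $M_k(p)$. It satisfies
$$\int e^{tw}d\nu(w)<\infty\quad(t<1),\qquad\frac1D\operatorname{tr}f(W)\to\int f\,d\nu. \tag{16}$$
The convergence holds in probability and in expectation, for every continuous $f$ of polynomial growth.

Since $D_a\rho=(D_a/R)W$ and $D_a/R\to p^r$ in probability, the first assertion of Theorem 1 follows. The measure $\mu_p$ is the image of $p^{-r}\nu$ under $w\mapsto p^rw$.

*The tail.* The upper bound in (4) follows from (16). For the lower bound we use the Berezin–Lieb argument. We have $\langle z^a|W|z^a\rangle\ge|g_z|^2$, so (9) and Jensen's inequality give
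$$\mathbb E\operatorname{tr}(W-s)_+\ge D_a\,\mathbb E(|g_z|^2-s)_+=D_ae^{-s},\qquad s>0.$$
Passing to the limit and applying Hölder's inequality, we obtain for every $k\ge2$
$$p^re^{-s}\le\int(w-s)_+\,d\nu\le M_k(p)^{1/k}\,\nu\big((s,\infty)\big)^{1-1/k}.$$
Letting $s\to\infty$ and then $k\to\infty$ proves (4).

*The support.* Fix $z$ and let
$$\xi=\big\|(\langle z^a|\otimes\mathbb 1)G-g_zz^b\big\|^2+\big\|(\mathbb 1\otimes\langle z^b|)G-g_zz^a\big\|^2.$$
In the state $|\mathbf n\rangle$, the probability that all excited particles lie in a prescribed block is at most $(b/N)^{|\mathbf n|}$. For fixed $q_1\in(q,1)$ and large $N$, it follows that
$$\xi\le2\sum_{\mathbf n\ne0}q_1^{|\mathbf n|}|g_{\mathbf n}|^2.$$
The right side is independent of $g_z$, and its coefficients are summable over $\mathbb Z_{\ge0}^r$. For any $s\ge0$ and $\delta>0$, the event
$$\xi<\delta^2,\qquad\big||g_z|-s\big|<\delta \tag{17}$$
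therefore has probability bounded below as $N\to\infty$.

Using the Schmidt decomposition of $G$, put $x_i=\langle z^a|u_i\rangle$ and $x_i'=\langle z^b|v_i\rangle$. Set
$$\varepsilon_i=s_ix_i-g_z\overline{x_i'},\qquad\varepsilon_i'=s_ix_i'-g_z\overline{x_i}.$$
Bessel's inequality gives $\sum_i(|\varepsilon_i|^2+|\varepsilon_i'|^2)\le\xi$. Moreover,
$$(s_i^2-|g_z|^2)x_i=s_i\varepsilon_i+g_z\overline{\varepsilon_i'},$$
and hence $\sum_i(s_i-|g_z|)^2|x_i|^2\le\xi$.

The $u_i$ form a basis of $\mathcal H_a$, so the weights $|x_i|^2$ sum to $1$. On the event (17), the indices with $|s_i-s|\le3\delta$ carry total weight at least $3/4$. By unitary invariance and (9),
$$\mathbb E\sum_i|x_i|^2f(s_i^2)=D_a^{-1}\,\mathbb E\operatorname{tr}f(W).$$
It follows that $\nu$ gives positive mass to the closed set $\{w:|\sqrt w-s|\le3\delta\}$. Since $s$ and $\delta$ were arbitrary, the support is $[0,\infty)$.

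*The largest eigenvalue.* Let $0<\varepsilon<1$. By Lemma 2,
$$\mathbb P\big(\|W\|>(1+\varepsilon)\ln D\big)\le CD^{1-t(1+\varepsilon)},$$
which tends to zero when $t$ is close enough to $1$.

In the other direction, $\|W\|\ge\max_z|g_z|^2$. The size of this maximum is known from the theory of random holomorphic sections [12], and the bound we need has a short proof. The variable $\int\mathbf 1\{|g_z|^2>s\}\,dz$ has mean $e^{-s}$. By (A.3), its variance is at most $e^{-s}/D$. Chebyshev's inequality shows that it vanishes with probability at most $e^s/D$. Take $s=(1-\varepsilon)\ln D$. Since $\lambda_1=\|W\|/R$ and $R/D\to1$ in probability, Theorem 1 is proved. $\square$

### 2.5. Evaluation of the mean entropy

We next prove Theorem 2. Jensen's inequality and (12) give
$$0\le\ln D_a-\mathbb E[S]\le\ln\big(D_a\,\mathbb E\operatorname{tr}\rho^2\big)\le\ln(1+D_a/D_b).$$
This settles the case $p=0$.

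Suppose that $p>0$, and write
$$R\ln R=R\ln D+R-D+U,\qquad0\le U\le\frac{(R-D)^2}D.$$
The moments of the gamma distribution give $\mathbb E[U^2]=O(1)$. Take expectations in (8), using the independence of $R$ and $S$. By (16),
$$\theta_N:=\ln D-\mathbb E[S]=\frac{\mathbb E[T]-\mathbb E[U]}D\longrightarrow\theta:=\int w\ln w\,d\nu(w).$$
Hence $\Delta(p)=r\ln p+\theta=\int x\ln x\,d\mu_p$.

To obtain (5), integrate the expansion (A.1) against $\nu$. Termwise integration is justified by the bound $|L_j(w)|\le e^{w/2}$ and by (16). The same bounds show that the inner sums in (5), which equal $\int(L_j-1)\,d\nu$, are bounded in $j$.

It remains to prove (6). The centered version of (11) gives
$$m_k:=\int(x-1)^kd\mu_p=\sum_{\sigma\in\mathfrak S_k\text{ without fixed points}}\Big(\frac{p^{k-1}}{\tau_p(\eta_k\sigma,\sigma)}\Big)^r.$$
By (13), the term of $\sigma$ is $O(c^{\,k-\#\sigma})$, and $\#\sigma\le k/2$. The terms that are not $O(c^3)$ are listed below.

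| $k$ | $\sigma$ | $\tau_p(\eta_k\sigma,\sigma)$ |
|---|---|---|
| 2 | $(12)$ | $q$ |
| 3 | $(132)$ | $q^2$ |
| 3 | $(123)$ | $1-pq$ |
| 4 | $(12)(34)$ and $(14)(23)$ | $pq^2$ |
| 4 | $(13)(24)$ | $p(1+q^2)$ |

Thus $m_1=0$ and $m_2=c$. As $p\to0$,
$$m_3\sim2c^2,\qquad m_4\sim(2+2^{-r})c^2,\qquad m_5,m_6=O(c^3).$$
Uniformly for $y\ge-1$, we have
$$(1+y)\ln(1+y)=y+\frac{y^2}2-\frac{y^3}6+\frac{y^4}{12}-\frac{y^5}{20}+O(y^6).$$
Setting $y=x-1$ and integrating against $\mu_p$ proves (6). $\square$

### 2.6. Evaluation of the fluctuations

The proof of Theorem 3 has three steps.

*A limit theorem for the Gaussian ensemble.* Let $f$ be a real polynomial. By (11) and Lemma 1, each cumulant of $\operatorname{tr}f(W)$, divided by $D$, has a finite limit that depends only on $f$, $p$ and $d$. Therefore
$$D^{-1/2}\big(\operatorname{tr}f(W)-\mathbb E\operatorname{tr}f(W)\big)$$
converges to a centered Gaussian variable, and its variance converges as well.

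We extend this by the Poincaré inequality, as in [13]. Let $X$ be the coefficient matrix of $G$, so that $W=XX^\dagger$. On the space of all matrices, the gradient of $\operatorname{tr}f(XX^\dagger)$ is $2f'(W)X$. Restriction to $\mathcal H_N$ can only decrease its norm. Each real coordinate of $G$ has variance $1/2$, so
$$\operatorname{Var}\big(\operatorname{tr}f(W)\big)\le2\,\mathbb E\operatorname{tr}\big[Wf'(W)^2\big]. \tag{18}$$
This also holds when $f$ is $w\ln w$ plus a polynomial, by approximating $w\ln w$ with $(w+\varepsilon)\ln(w+\varepsilon)$.

Now take
$$f(w)=w\ln w-(1+\theta)w,\qquad F=\operatorname{tr}f(W)=T-(1+\theta)R.$$
The measure $w\,d\nu(w)$ has an exponential moment, so polynomials are dense in its $L^2$ space. Choose polynomials $f_n$ with $\int w(f'-f_n')^2d\nu\to0$. The integrand extends continuously to $w=0$ and has polynomial growth. By (16) and (18),
$$\lim_{n\to\infty}\limsup_{N\to\infty}D^{-1}\operatorname{Var}\big(F-\operatorname{tr}f_n(W)\big)=0.$$
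It follows that $D^{-1}\operatorname{Var}(F)$ converges to a finite number $v(p)$, namely the limit of the asymptotic variances for the $f_n$. It also follows that
$$D^{-1/2}(F-\mathbb E[F])\Rightarrow\mathcal N(0,v(p)).$$

*Conversion to $S$.* By (8),
$$R(S-\mathbb E[S])=(1+\theta_N)R-D-T+U.$$
The left side has mean zero. Centering the right side gives
$$R(S-\mathbb E[S])=-(F-\mathbb E[F])+(\theta_N-\theta)(R-D)+(U-\mathbb E[U]).$$
The last two terms are $o(\sqrt D)$ in $L^2$. By independence, the left side has second moment $D(D+1)\operatorname{Var}(S)$. Hence $D\operatorname{Var}(S)\to v(p)$. The central limit theorem for $S$ follows because $R/D\to1$ in probability.

*Positivity of $v(p)$.* The variable $F$ is invariant under $U(d)$ and under a change of phase of $G$. Thus $\mathbb E[F\mid g_z]=h(|g_z|^2)$, with a function $h$ that does not depend on $z$. Expand $h=\sum_jh_jL_j$. The variables $\Lambda_j$ of Appendix A satisfy $\mathbb E[F\Lambda_j]=h_j$. By (A.2) and Bessel's inequality,
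$$\operatorname{Var}(F)\ge\sum_{j\ge1}D_{jN}h_j^2\ge D\operatorname{Var}\big(h(|g_z|^2)\big).$$
It suffices to bound the last variance away from zero.

Let $\varphi=(\mathbb 1\otimes\langle z^b|)G$, and write $W=W'+|\varphi\rangle\langle\varphi|$. The matrix $W'$ is positive semidefinite. It is independent of $g_z$, because $z^N=z^a\otimes z^b$. With $T'=\operatorname{tr}W'\ln W'$, we have
$$\|\varphi\|^2\ln\|\varphi\|^2\le T-T'\le\langle\varphi|1+\ln W|\varphi\rangle\le\langle\varphi|W|\varphi\rangle.$$
The first inequality follows from $T=\operatorname{tr}W'\ln W+\langle\varphi|\ln W|\varphi\rangle$ and the operator monotonicity of the logarithm. The second follows from the convexity of $W\mapsto\operatorname{tr}W\ln W$. Averaging over $z$, and using (9) and (12), we find
$$\mathbb E\langle\varphi|W|\varphi\rangle=D_b^{-1}\,\mathbb E\operatorname{tr}W^2=O(1).$$

Up to an additive constant, $h(t)$ equals
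$$\widetilde h(t)=\mathbb E\big[T-T'\,\big|\,|g_z|^2=t\big]-(1+\theta)t.$$
The mean of $\widetilde h(|g_z|^2)$ is at most a constant $C_1$ independent of $N$. Since $\|\varphi\|^2\ge|g_z|^2$, we also have $\widetilde h(t)\ge t\ln t-(1+\theta)t$ for $t\ge1$. There is consequently a $t_0$, independent of $N$, such that $\widetilde h(t)\ge C_1+1$ for $t\ge t_0$. Hence
$$\operatorname{Var}\big(h(|g_z|^2)\big)\ge\mathbb P(|g_z|^2\ge t_0)=e^{-t_0},$$
and $v(p)>0$. $\square$

### 2.7. Evaluation for small blocks

Finally, we prove Theorem 4. Here $p=a/N\to0$ and $D_a/D\sim p^r$. Set
$$Z=\sqrt{D_a/D}\,\big(W-\mathbb E[W]\big).$$
Lemma 1 is uniform in $b$, so the centered version of (11) gives
$$\frac1{D_a}\mathbb E\operatorname{tr}Z^k=(1+o(1))\sum_{\sigma\text{ without fixed points}}\Big(\frac{p^{k/2-1}}{\tau_p(\eta_k\sigma,\sigma)}\Big)^r.$$
By (13), the term of $\sigma$ has order $p^{r(k/2-\#\sigma)}$. It survives in the limit only if $k=2j$ and $\sigma$ is a pairing, that is, a product of $j$ disjoint transpositions.

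For a pairing $\sigma$, let $\Gamma_\sigma$ be the directed multigraph obtained from the cycle $1\to2\to\dots\to2j\to1$ by identifying each $i$ with $\sigma(i)$. Let $t(\sigma)$ count its spanning trees directed towards the pair that contains $1$.

The terms of lowest order in $\tau_p(\eta_{2j}\sigma,\sigma)$ have no $\alpha$-arrow from the pair containing $1$, and exactly one from every other pair. They correspond bijectively to these spanning trees. Thus $\tau_p(\eta_{2j}\sigma,\sigma)\sim t(\sigma)p^{j-1}$. The limiting odd moments vanish, and the limiting moment of order $2j$ is
$$\omega_j=\sum_{\sigma\text{ a pairing of }\{1,\dots,2j\}}t(\sigma)^{-r}. \tag{19}$$
Since $\omega_j\le(2j-1)!!$, these moments determine a unique law $\mu_0$.

For the variance, apply the centered version of (11) with two cycles of length $k$. Every permutation that occurs has $\#\sigma\le k$, so
$$\operatorname{Var}\big(D_a^{-1}\operatorname{tr}Z^k\big)\le CD_a^{-2}(D_a/D)^k\,D\,p^{-r(k-1)}=O(1/D_a).$$
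The empirical eigenvalue distribution of $Z$ therefore converges in probability to $\mu_0$. To return to $\rho$, observe that
$$\sqrt{D/D_a}\,(D_a\rho-1)=\frac DR\,Z+\sqrt{D/D_a}\,\Big(\frac DR-1\Big).$$
The last term is of order $D_a^{-1/2}$ in probability. For $r=1$, the sum (19) is evaluated in Appendix B and gives the density (7). This completes the proof of Theorem 4. $\square$

We close with two remarks. First, (16) also determines the Rényi entropies $S_s$. In the regime (1), for every $s>0$ with $s\ne1$,
$$S_s-\ln D_a\to\frac1{1-s}\ln\int x^s\,d\mu_p$$
in probability. By Theorem 1, the min-entropy is $\ln D-\ln\ln D+o(1)$ in probability, whatever the value of $p$. Second, the simulations in [8] also suggest that, for an equal split of qubits, the limiting law has a bounded density near the origin. We have shown that the origin belongs to the support, but we have not settled this finer question.

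## Appendix A. Laguerre polynomial identities

The Laguerre polynomials
$$L_j(w)=\sum_{k=0}^j\binom jk\frac{(-w)^k}{k!}$$
form an orthonormal basis of $L^2(e^{-w}dw)$ on $[0,\infty)$. They satisfy $|L_j(w)|\le e^{w/2}$ there [15, Eq. (7.21.3)].

Rodrigues' formula gives
$$\int_0^\infty w^sL_j(w)e^{-w}dw=\Gamma(s+1)\frac{(-s)(1-s)\cdots(j-1-s)}{j!}.$$
Differentiating at $s=1$ gives the Laguerre coefficients of $w\ln w$. They are $1-\gamma$ for $j=0$, $\gamma-2$ for $j=1$, and $1/(j(j-1))$ for $j\ge2$. The resulting series converges locally uniformly. Since $\sum_{j\ge2}1/(j(j-1))=1$, it can be written as
$$w\ln w=(2-\gamma)w+\sum_{j=2}^\infty\frac{L_j(w)-1}{j(j-1)},\qquad w\ge0. \tag{A.1}$$

Let $g,g'$ be jointly circular standard complex Gaussians with correlation $\varrho$. The Hille–Hardy formula [15, Theorem 5.1], applied to the joint density of $|g|^2$ and $|g'|^2$, gives
$$\mathbb E\big[L_j(|g|^2)L_l(|g'|^2)\big]=\delta_{jl}|\varrho|^{2j}.$$
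The correlation of $g_z$ and $g_{z'}$ is $\langle z|z'\rangle^N$. By (9), the variables $\Lambda_j=\int L_j(|g_z|^2)\,dz$ satisfy
$$\mathbb E[\Lambda_j\Lambda_l]=\frac{\delta_{jl}}{D_{jN}}. \tag{A.2}$$
Expanding a real function $h\in L^2(e^{-w}dw)$ in the $L_j$, and using $D_{jN}\ge D$ for $j\ge1$, we obtain
$$\operatorname{Var}\Big(\int h(|g_z|^2)\,dz\Big)\le\frac1D\int_0^\infty h(w)^2e^{-w}dw. \tag{A.3}$$

## Appendix B. Summation over pairings for qubits

We evaluate (19) for $r=1$. The idea of cancelling the weight of a diagram against its number of Euler circuits is due to Wegner [11].

Take $j$ labelled vertices, each with two labelled outgoing ports and two labelled incoming ports. Add a root with one port of each kind. A *wiring* is a bijection from the outgoing ports to the incoming ports. There are $(2j+1)!$ wirings. Let $C_j$ be the number of connected ones.

An Euler circuit of a connected wiring, started at the root, makes $2j$ visits to the other vertices. It defines a pairing $\sigma$ of these visits, in which two visits are paired if they are to the same vertex. Each pairing arises from exactly $j!\,4^j$ pairs consisting of a wiring and a circuit, one for each labelling of the vertices and ports.

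The graph of such a wiring is $\Gamma_\sigma$, with the root placed on the edge $2j\to1$. The BEST theorem [14, Theorem 5.6.2] counts the Euler circuits with a prescribed first edge in a connected balanced directed graph. Their number is the number of spanning trees directed towards the initial vertex, multiplied by $\prod_v(\operatorname{outdeg}v-1)!$. All out-degrees of $\Gamma_\sigma$ equal $2$, so the wiring has $t(\sigma)$ Euler circuits. Giving each pair the weight $1/t(\sigma)$ yields
$$C_j=j!\,4^j\,\omega_j,$$
with $C_0=\omega_0=1$.

Decomposing an arbitrary wiring according to the component of the root gives
$$(2j+1)!=\sum_{i=0}^j\binom jiC_i\,(2j-2i)!.$$
In terms of $e_j=(2j)!/(j!\,4^j)$, this becomes
$$(2j+1)e_j=\sum_{i=0}^j\omega_i\,e_{j-i}. \tag{B.1}$$

The $e_j$ are the even moments of the density $\pi^{-1/2}e^{-x^2}$. Its Cauchy transform
$$\mathcal G(\zeta)=\frac1{\sqrt\pi}\int_{\mathbb R}\frac{e^{-x^2}}{\zeta-x}\,dx,\qquad\operatorname{Im}\zeta>0,$$
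has the asymptotic expansion $\sum_je_j\zeta^{-2j-1}$ and satisfies $\mathcal G'=2-2\zeta\mathcal G$. Relation (B.1) therefore says that
$$2\Big(\zeta-\frac1{\mathcal G(\zeta)}\Big)=-\frac{\mathcal G'(\zeta)}{\mathcal G(\zeta)}\sim\sum_{j\ge0}\omega_j\,\zeta^{-2j-1}. \tag{B.2}$$

We now use the first step of the Jacobi continued fraction [16, Chapter 3]. Suppose that $\mathcal G$ is the Cauchy transform of a centered probability measure with variance $s^2>0$ and all moments finite. Then $(\zeta-1/\mathcal G)/s^2$ is the Cauchy transform of a probability measure, whose moments are the coefficients of its asymptotic expansion. Here $s^2=1/2$, so the left side of (B.2) is the Cauchy transform of $\mu_0$.

The function $\mathcal G$ extends continuously to the real axis, with the nonvanishing boundary values
$$\mathcal G(x+i0)=\sqrt\pi\,e^{-x^2}(\operatorname{erfi}x-i).$$
By Stieltjes inversion, $\mu_0$ has the density
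$$\frac2\pi\operatorname{Im}\frac1{\mathcal G(x+i0)}=\frac2{\pi^{3/2}}\,\frac{e^{x^2}}{1+\operatorname{erfi}^2x},$$
which is (7).
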